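\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\newcommand{\eps}{\varepsilon}

\title{On degree sequences that force a perfect clique packing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Balogh, Kostochka and Treglown determined how many edges force a perfect $K_r$-packing in an $n$-vertex graph of given minimum degree, and conjectured a sharp degree sequence condition for such a packing. For $r\ge 4$ their conjecture was known up to an error of $o(n)$ in the degrees. We reduce this error to $2r^2\ln n$, for all $r$ and $n$. We also prove the conjecture with no error term for graphs in which at most $\eps(r)n$ vertices have degree below $(r-1)n/r$. As a consequence of the first result, when the minimum degree is at least $(1-\frac{5}{3r})n$, their edge threshold remains asymptotically valid if one counts only the non-edges at vertices of small degree.
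\end{abstract}

\section{Introduction}
A \emph{perfect $K_r$-packing} in a graph $G$ is a partition of $V(G)$ into sets that each span a copy of $K_r$. By the Hajnal--Szemer\'edi theorem~\cite{hs}, an $n$-vertex graph has one whenever $r$ divides $n$ and $\delta(G)\ge (r-1)n/r$. Balogh, Kostochka and Treglown~\cite{bkt} studied what happens when some degrees are below this bound. They considered two kinds of hypothesis: one on the degree sequence and one on the number of edges.

\subsection{Degree sequence conditions}
Throughout, $d_1\le\dots\le d_n$ denotes the degree sequence of the graph under discussion.

\begin{conj}[Balogh, Kostochka and Treglown~\cite{bkt}]\label{conj}
Let $r\ge2$ divide $n$. An $n$-vertex graph has a perfect $K_r$-packing provided that
\begin{itemize}
\item[($\alpha$)] $d_i\ge (r-2)n/r+i$ for all $i<n/r$, and
\item[($\beta$)] $d_{n/r+1}\ge (r-1)n/r$.
\end{itemize}
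\end{conj}

The case $r=2$ follows from a theorem of Chv\'atal~\cite{ch}, and Li and Zhang~\cite{lz} recently settled the case $r=3$. For general $r$, the conjecture was verified in~\cite{bkt} when no vertex of degree less than $(r-1)n/r$ lies in a copy of $K_{r+1}$. Treglown~\cite{tr} proved an asymptotic version: for fixed $r$ and $\gamma>0$, and $n$ large enough, it suffices that $d_i\ge (r-2)n/r+i+\gamma n$ for all $i<n/r$. Our first result replaces this linear error term by a logarithmic one.

\begin{thm}\label{main1}
Let $r\ge3$ divide $n$. If $G$ is an $n$-vertex graph with
$$d_i\ge (r-2)n/r+i+2r^2\ln n\quad\text{for all } i\le n/r,$$
then $G$ has a perfect $K_r$-packing.
\end{thm}

Here $r$ may grow with $n$. The proof is short, and uses neither the regularity lemma nor absorption. Our second result has no error term.

\begin{thm}\label{main2}
For every $r\ge2$ there is an $\eps>0$ such that Conjecture~\ref{conj} holds for all $n$-vertex graphs in which at most $\eps n$ vertices have degree less than $(r-1)n/r$.
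\end{thm}

In Theorem~\ref{main2}, none of the bounds in ($\alpha$) with $i\le\eps n$ can be lowered, even by one (see Section~\ref{secex}). We do not prove Conjecture~\ref{conj} in full, and it remains open for $r\ge4$.

\subsection{Dense graphs and digraphs}
Write $\overline T(m,t)$ for the complement of the $t$-partite Tur\'an graph on $m$ vertices. In terms of non-edges, the main theorem of~\cite{bkt} reads as follows.

\begin{thm}[Balogh, Kostochka and Treglown~\cite{bkt}]\label{bktthm}
Let $r\ge3$, $n=rk$ and $r-1\le D<(r-1)k$. An $n$-vertex graph with minimum degree at least $D$ has a perfect $K_r$-packing if it has fewer than
$$\min\left\{\binom{k+1}{2},\ n-1-D+e(\overline T(D,r-2))\right\}$$
non-edges, and this bound is sharp.
\end{thm}

Theorem~\ref{main1} shows that, when $D$ is large, non-edges between vertices of large degree can be left out of the count.

\begin{cor}\label{coredge}
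Let $r\ge3$, $n=rk$ and $\sigma:=2r^2\ln n\le j\le k$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge (r-2)k+j$. Call a non-edge \emph{critical} if one of its ends has degree less than $(r-1)k+\sigma$. If $G$ has at most
$$\min\{k^2/2,\ j(2k-3j/2)\}-4k\sigma$$
critical non-edges, then $G$ has a perfect $K_r$-packing.
\end{cor}

For $j\ge k/3$ the minimum is $k^2/2$, the leading term of $\binom{k+1}{2}$, although $G$ may now have quadratically many further non-edges. For fixed $r$ and every $j<k$, the bound in Corollary~\ref{coredge} is best possible up to $O(n\ln n)$.

The \emph{dominant degree} of a vertex in a digraph is the larger of its outdegree and indegree. A reduction of Chang, DeBiasio, Kierstead, Wei and Yan~\cite{cd} transfers our results to this setting. This improves the error term in the directed theorem of Treglown~\cite{tr} in the same way.

\begin{cor}\label{cordi}
A digraph whose dominant degrees satisfy the hypotheses of Theorem~\ref{main1} or of Theorem~\ref{main2} has a perfect packing of transitive tournaments on $r$ vertices.
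\end{cor}

Our proofs build on the accessible classes and solo neighbours of Kierstead and Kostochka~\cite{kk}. Exchanges ordered by degree were used by Treglown~\cite{tr} and by Li and Zhang~\cite{lz}. Splitting the graph and repairing the sizes with shared colour classes is also the plan of DeBiasio's proof~\cite{db} of the Hajnal--Szemer\'edi theorem, although our split is found differently. The main new ingredient is a weighted degree, the \emph{charge}, which lets the degree sequence condition pass to one side of the split.

Section~\ref{secrank} restates our theorems for equitable colourings and derives the corollaries. Sections~\ref{sec1} and~\ref{sec2} contain the main proofs, and Section~\ref{secex} gives the extremal examples.

\section{Equitable colourings of ranked graphs}\label{secrank}
We pass to complements. For a given $r$, a \emph{class} is an independent set of size $r$, and a \emph{tiling} is a family of disjoint classes. A tiling is \emph{perfect} if it covers every vertex. So a perfect tiling of a graph on $rk$ vertices is an equitable $k$-colouring. We write $d(y,X)$ for the number of neighbours of $y$ in $X$, and $N[y]$ for the closed neighbourhood of $y$.

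In a \emph{ranked graph} every vertex has a non-negative integer \emph{height}, and the positive heights are distinct. A vertex is \emph{low} if its height is $0$, and \emph{high} otherwise. We say that $x$ is \emph{above} $y$ if $x$ has greater height than $y$. The height of a set is the greatest height of its members. The \emph{charge} of a vertex $y$ on a set $X$ is
$$c(y,X):=\begin{cases}2d(y,X)&\text{if $y$ is low,}\\ d(y,X)+|\{x\in X: x\text{ is above }y\}|&\text{if $y$ is high.}\end{cases}$$
This is additive in $X$. We put $c(y):=c(y,V(G))$, and we will prove the following two statements.

\begin{thm}\label{t1}
Let $r\ge2$, $k\ge1$ and $s\ge r+1+r(r-1)\ln k$ be integers. If $G$ is a ranked graph on $rk$ vertices with $c(y)\le 2(k-s)$ for every vertex $y$, then $G$ has a perfect tiling.
\end{thm}

\begin{thm}\label{t2}
For every $r\ge2$ there is an $\eps_r>0$ with the following property. If $G$ is a ranked graph on $rk$ vertices with at most $\eps_rk$ high vertices, and $c(y)\le2k-2$ for every vertex $y$, then $G$ has a perfect tiling.
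\end{thm}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2}]
Let $k:=n/r$, and let $v_i$ be the vertex of degree $d_i$. It has degree $rk-1-d_i$ in $\overline G$.

For Theorem~\ref{main1}, give $v_1,\dots,v_k$ decreasing positive heights and make all other vertices low. Every charge in $\overline G$ is then at most $2k-2-2r^2\ln n$. Since $r^2\ln n\ge r+1+r(r-1)\ln k$, Theorem~\ref{t1} applies with $s:=\lceil r+1+r(r-1)\ln k\rceil$.

For Theorem~\ref{main2}, take $\eps:=\min\{\eps_r,1/2\}/r$. Let the high vertices be those of degree less than $(r-1)k$ in $G$, ordered in the same way. By ($\alpha$), every charge in $\overline G$ is at most $2k-2$, so Theorem~\ref{t2} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coredge}]
Suppose that there is no perfect $K_r$-packing. By Theorem~\ref{main1}, $d_i<(r-2)k+i+\sigma$ for some $i\le k$, and then $i>j-\sigma$. All non-edges meeting $v_1,\dots,v_i$ are critical. With $\phi(x):=x(2k-3x/2)$, their number exceeds
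$$i(2k-1-i-\sigma)-\binom i2\ge\phi(i)-2k\sigma.$$
As $\phi$ is concave, $\phi(i)\ge\min\{\phi(k),\phi(j-\sigma)\}\ge\min\{k^2/2,\phi(j)\}-2k\sigma$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cordi}]
As in~\cite{cd}, order the vertices so that as many arcs as possible point forwards, and let $G$ be the graph formed by these arcs. Moving a vertex to either end of the order gains nothing, so its degree in $G$ is at least its dominant degree. Every clique of $G$ spans a transitive tournament, and the result follows.
\end{proof}

Both main proofs use the same exchange. Let $W$ be an independent set, let $w\in W$ and let $y\notin W$. We say that $y$ \emph{attacks} $(W,w)$ if $d(y,W-w)=0$ or $c(y,W)\le1$.

\begin{fact}\label{exch}
If $y$ attacks $(W,w)$, then either
\begin{itemize}
\item[(i)] $W-w+y$ is independent, or
\item[(ii)] for some $z\in W-w$, the set $W-z+y$ is independent and has greater height than $W$.
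\end{itemize}
\end{fact}
\begin{proof}
If (i) fails, then $y$ has a neighbour $z\in W-w$, and so $c(y,W)=1$. Hence $y$ is high, $z$ is its only neighbour in $W$, and no vertex of $W$ is above $y$. This gives (ii).
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{sec1}
\subsection{Preliminaries}
Fix $r$, and take a counterexample $G$ with $k$ minimal and then with the fewest edges. Clearly $G$ has an edge. Deleting it increases no charge, so the resulting graph has a perfect tiling. Hence $G$ has a tiling with $k-1$ classes.

Let $L$ be the set of vertices of degree at most $k-s$. Every vertex outside $L$ is high and has fewer than $k-s$ vertices above it. So fewer than $k$ vertices lie outside $L$.

Choose an independent set $S\subseteq L$ of maximum size such that $G-S$ has a tiling with $k-1$ classes. (Possibly $S=\emptyset$.) Since $G$ has no perfect tiling, $|S|\le r-1$. Let $\mathcal T_0$ be the set of all tilings of $G-S$ with $k-1$ classes.

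\begin{claim}\label{many}
At least $k$ vertices are covered by every tiling in $\mathcal T_0$.
\end{claim}
\begin{proof}
Let $X$ be the set of vertices outside $S$ with no neighbour in $S$. Then $|X|\ge(r-|S|)k$.

If $|S|=r-1$, then a tiling in $\mathcal T_0$ that misses a vertex of $X$ extends to a perfect tiling. So all of $X$ is always covered. If $|S|\le r-2$, then $|X\cap L|\ge k$, and all of $X\cap L$ is always covered by the maximality of $S$.
\end{proof}

\subsection{Splitting the graph}
We choose classes $W_1,W_2,\dots$ one at a time. Given $W_1,\dots,W_j$, let $\mathcal T_j$ be the set of tilings in $\mathcal T_0$ that contain these classes. Call a vertex \emph{$j$-fixed} if it lies outside $W_1\cup\dots\cup W_j$ and is covered by every tiling in $\mathcal T_j$.

If there is no $j$-fixed vertex, stop. Otherwise, consider all classes that belong to some tiling in $\mathcal T_j$ and contain a $j$-fixed vertex. Let $W_{j+1}$ be such a class of greatest height, and let $w_{j+1}\in W_{j+1}$ be $j$-fixed.

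Suppose that we stop after $a\le k-1$ steps. Put
$$A:=W_1\cup\dots\cup W_a,\qquad B:=V(G)\setminus(A\cup S),\qquad b:=k-a,\qquad q:=b-s.$$
Then $|B|=rb-|S|>0$. The vertices given by Claim~\ref{many} all lie in $A$, so $a\ge k/r$.

\begin{claim}\label{two}
We have $c(y,W_j)\ge2$ for all $y\in B$ and all $j\le a$.
\end{claim}
\begin{proof}
Suppose not, so that $y$ attacks $(W_j,w_j)$. As $y$ is not $a$-fixed, some tiling in $\mathcal T_a$ misses $y$. In this tiling, replace $W_j$ by the class given by Fact~\ref{exch}. The result lies in $\mathcal T_{j-1}$. In case~(i) it misses $w_j$, although $w_j$ is $(j-1)$-fixed. In case~(ii) the class containing $w_j$ has greater height than $W_j$, contrary to the choice of $W_j$.
\end{proof}

It follows that
\begin{equation}\label{inB}
c(y,B)\le 2(k-s)-2a=2q\quad\text{for all }y\in B.
\end{equation}
In particular $q\ge0$. Moreover, $B$ contains at most $2q+1$ high vertices, and at most $q$ vertices of $B$ have more than $q$ neighbours in $B$. The latter fact implies that
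\begin{equation}\label{greedy}
\text{every subset of $B$ of size more than $(r-2)(q+1)$ contains an independent $(r-1)$-set.}
\end{equation}
Indeed, we can greedily choose $r-2$ vertices with at most $q$ neighbours in $B$, and then one further vertex.

\subsection{Covering $S$}
We now cover the vertices of $S$ one by one. Each step uses $r-1$ vertices of $B$, creates one new class, and alters at most one of the classes $W_j$.

Let $z\in S$ be the next vertex, and let $B'$ be the unused part of $B$. Put $p:=q+1$. Since $s\ge r+1$,
$$|B'|\ge r(q+s)-(r-1)-(r-2)(r-1)\ge rp+r.$$
If $B'\setminus N(z)$ contains an independent $(r-1)$-set, then this set together with $z$ is the new class.

Otherwise~(\ref{greedy}) gives $d(z,B')\ge2p+r$. As $z\in L$, we have $d(z)\le k-s=a+q$. So $z$ has no neighbour in at least $p+r$ of the sets $W_j$. Choose $p$ of these that have not been altered, and let $Z$ be their union.

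\begin{claim}\label{cover}
Some $z'\in Z$ forms a class with $r-1$ vertices of $B'$.
\end{claim}
\begin{proof}
Let $\ell$ be the number of low vertices in $B'$. Then $\ell\ge|B'|-(2q+1)>(r-2)p$. Let $I$ be a maximal independent set among these low vertices, so that
$$p|I|\ge\sum_{y\in I}(d(y,B)+1)\ge\ell.$$
Thus $|I|=r-2+m$ for some $m\ge1$.

Each $y\in I$ has degree at most $a+q$. By Claim~\ref{two}, it has a neighbour in each of the $a-p$ original sets $W_j$ outside $Z$. Hence $d(y,Z)\le 2p-(d(y,B)+1)$. Summing over $I$, we get
$$e(I,Z)\le2p|I|-\ell<p(2m+r-2)\le rpm=m|Z|.$$
So some $z'\in Z$ has fewer than $m$ neighbours in $I$, and therefore at least $r-1$ non-neighbours in $I$.
\end{proof}

The class given by Claim~\ref{cover} is the new class, and $z$ takes the place of $z'$ in the set $W_j$ that contained $z'$. This completes the step.

When all of $S$ has been covered, the uncovered vertices form a set $B''\subseteq B$ of size $rk'$, where $k':=b-|S|$. We have $1\le k'\le(1-1/r)k$, because $b\ge s>|S|$ and $a\ge k/r$. Put $s':=s-|S|$. By~(\ref{inB}), $c(y,B'')\le2(k'-s')$ for all $y\in B''$. Furthermore,
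$$s'\ge r+1+r(r-1)(\ln k-1/r)\ge r+1+r(r-1)\ln k'.$$
By the minimality of $k$, the graph $G[B'']$ has a perfect tiling. Hence so does $G$, a contradiction. \qed

\section{Proof of Theorem~\ref{t2}}\label{sec2}
We use induction on $r$, and distinguish whether or not some $k$ vertices almost form a clique. Sections~\ref{secnon} and~\ref{sectwin} provide a lemma for each case. A ranked graph on $rk$ vertices is \emph{admissible} if $c(y)\le2k-2$ for every vertex $y$.

\subsection{Preliminaries}
We quote two results, in the form in which we need them. An \emph{absorber} for an $r$-set $X$ is a set $Y$, disjoint from $X$, such that $G[Y]$ and $G[X\cup Y]$ both have perfect tilings.

\begin{lemma}[Nenadov and Pehova~\cite{np}]\label{abs}
Given $r,t\in\mathbb N$ and $\alpha>0$, there is a $\xi>0$ such that the following holds for all large $n$. Let $G$ be an $n$-vertex graph in which every $r$-set has at least $\alpha n$ disjoint absorbers of size $rt$. Then there is a set $M$ of at most $\alpha n$ vertices such that $G[M\cup U]$ has a perfect tiling whenever $U\subseteq V(G)\setminus M$, $|U|\le\xi n$ and $r$ divides $|M\cup U|$.
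\end{lemma}

A \emph{fractional tiling} gives non-negative weights to the classes so that the classes containing any one vertex have total weight at most $1$. It is \emph{perfect} if this total is always $1$. The \emph{weight of a pair} of vertices is the total weight of the classes containing both.

\begin{thm}[Kahn~\cite{kahn}]\label{kahn}
Given $r$ and $\xi>0$, there is a $\mu>0$ such that the following holds. If a graph has a fractional tiling of total weight $m$ in which every pair has weight at most $\mu$, then it has a tiling with at least $(1-\xi)m$ classes.
\end{thm}

\subsection{Graphs with no almost complete $k$-set}\label{secnon}
Stability statements like the next lemma are known (compare~\cite{ghh}). We include a proof for completeness.

\begin{lemma}\label{nonext}
For $r\ge3$ and $\gamma>0$ there are $\alpha>0$ and $k_0$ such that the following holds for all $k\ge k_0$. If $G$ has $rk$ vertices, $\Delta(G)\le(1+\alpha)k$, and every $k$ vertices span at least $\gamma k^2$ non-edges, then $G$ has a perfect tiling.
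\end{lemma}
\begin{proof}
Let $n:=rk$, and choose $1/k_0\ll\mu\ll\xi\ll\alpha\ll\gamma,1/r$. We may assume that $\gamma<1$. Every set of at least $(1-\gamma/2)k$ vertices spans at least $\gamma k^2/2$ non-edges.

\medskip\noindent\emph{Absorbers.} All choices in this paragraph can avoid any given set of at most $\gamma k/10$ vertices. Two non-adjacent vertices extend to an independent $(r+1)$-set: add $r-3$ vertices greedily, and then a non-edge. Any two vertices $x,y$ have a common non-neighbour $u$. Extending each of $\{x,u\}$ and $\{u,y\}$ in this way gives a set $Z$ of size $2r-1$ such that $Z+x$ and $Z+y$ both have perfect tilings. Now let $\{x_1,\dots,x_r\}$ be any $r$-set. Take a class $\{y_1,\dots,y_r\}$ disjoint from it, and disjoint such sets $Z_i$ for the pairs $x_i,y_i$. Then $\bigcup_i(Z_i+y_i)$ is an absorber of size $2r^2$. We can find $\alpha n$ disjoint absorbers greedily, so Lemma~\ref{abs} gives a set $M$.

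Delete $M$ and fewer than $r$ further vertices to obtain a graph $G_1$ on $rm$ vertices.

\medskip\noindent\emph{Fractional tilings.} Put $t:=\lceil2/\mu\rceil$. Let $G_2$ be any graph obtained from $G_1$ by adding at most $rt$ edges at each vertex. We show that $G_2$ has a perfect fractional tiling. With $\lambda:=1+4\alpha$ and $\delta:=\gamma/4$, we have $\Delta(G_2)+1\le\lambda m$, and any $(1-\delta)m$ vertices of $G_2$ span a non-edge. By linear programming duality, it suffices to show that for any vertex weights some class has weight at most $1/m$ times the total weight.

List the vertices by non-decreasing weight. When building a class, call a vertex \emph{available} if it is not equal or adjacent to a chosen vertex. A \emph{greedy step} takes the first available vertex. Let $X_0$ be the class formed by $r$ greedy steps. For $1\le j<r$, form $X_j$ by making $j-1$ greedy steps, taking a non-edge among the first $\lceil(1-\delta)m\rceil$ available vertices, and finishing greedily. If the $l$th vertex of a class is chosen greedily, it is among the first $(l-1)\lambda m+1$ vertices. The non-edge used in $X_j$ is among the first $(j-\delta/2)m$ vertices.

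Let $X$ be a random class that equals each of $X_1,\dots,X_{r-1}$ with probability $\pi:=\delta/(2r)$, and equals $X_0$ otherwise. Consider an initial segment $P$ of size $xm>0$, and put $j:=\lceil x/\lambda\rceil\le r$. Every $X_i$ with $i\ne j$ has at least $j$ vertices in $P$. Therefore:
\begin{itemize}
\item if $j=r$, then $\mathbb E|X\cap P|=r\ge x$;
\item if $j<r$ and $x<j-\delta/2$, then $\mathbb E|X\cap P|\ge j-\pi\ge x$;
\item if $j<r$ and $x\ge j-\delta/2$, then $\mathbb E|X\cap P|\ge j+\pi\ge j\lambda\ge x$.
\end{itemize}
So $\mathbb E|X\cap P|\ge|P|/m$ for every initial segment $P$, with equality for the whole list. Hence the expected weight of $X$ is at most $1/m$ times the total, as required.

\medskip\noindent\emph{Rounding.} Choose $t$ perfect fractional tilings of $G_1$ in turn. Before each choice, make every pair whose accumulated weight is at least $1$ into an edge. This adds at most $(r-1)t$ edges at each vertex, so all the choices are possible. In the average of these fractional tilings, every pair has weight at most $2/t\le\mu$. By Theorem~\ref{kahn}, some tiling of $G_1$ covers all but at most $\xi n$ vertices of $G-M$. The set $M$ absorbs these.
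\end{proof}

\subsection{Graphs with a large clique of twins}\label{sectwin}
\begin{lemma}\label{twins}
Let $r\ge3$, and suppose that Theorem~\ref{t2} holds for $r-1$. Let $G$ be an admissible graph on $rk$ vertices with at most $\min\{\eps_{r-1},1/10\}k$ high vertices. Suppose that $K$ is a set of at least $(1-\frac1{10r})k$ low vertices, and $D$ is a set of high vertices, such that $N[u]=K\cup D$ for all $u\in K$. Then $G$ has a perfect tiling.
\end{lemma}
\begin{proof}
Note that $|K|+|D|\le k$. We use induction on $k-|K|$. If $|K|=k$, then $K$ is a component. We colour $G-K$ by Theorem~\ref{t2} for $r-1$, and add one vertex of $K$ to each colour class.

Now let $|K|<k$. Let $u$ be the highest vertex of $D$, or any vertex outside $K$ if $D=\emptyset$. Replace $u$ by a new low vertex adjacent exactly to $K\cup(D\setminus\{u\})$. Each vertex of $D\setminus\{u\}$ gains a neighbour but loses a vertex above it, so the new graph is admissible. By induction it has a perfect tiling. Let $C$ be the class of the new vertex, with that vertex removed. Then $C$ is an independent $(r-1)$-set in $G$ that avoids $K\cup D$, and $G-C$ has a tiling with $k-1$ classes.

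Call any such tiling of $G-C$ a \emph{state}. It leaves one vertex of $G-C$ uncovered. Call a vertex of $G-C$ \emph{final} if it has no neighbour in $C$. Suppose that $G$ has no perfect tiling. Then the uncovered vertex of a state is never final. All vertices of $K$ are final, so each state has exactly $|K|$ classes that meet $K$. We call these \emph{$K$-classes}. There are fewer than $k/(10r)$ other classes.

A \emph{chain} in a state is a sequence $(W_1,w_1),\dots,(W_q,w_q)$, where the $W_i$ are distinct classes of the state and $w_i\in W_i$, such that:
\begin{itemize}
\item each $w_i$ is final or attacks an earlier pair;
\item $w_i$ is low whenever $W_i$ is a $K$-class.
\end{itemize}
A \emph{scheme} is a possibly empty chain that splits into consecutive blocks, each consisting of at most two $K$-classes followed by one other class. Choose a state and a scheme in it such that:
\begin{itemize}
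\item[(a)] the sum of the heights of all $K$-classes of the state is maximum;
\item[(b)] subject to (a), the sequence of heights of the classes of the scheme that are not $K$-classes is lexicographically maximum.
\end{itemize}
In (b), a sequence is larger than its proper initial segments.

Let $\mathcal A$ consist of all $K$-classes and all classes of the scheme. Let $b$ be the number of remaining classes, and let $B$ consist of their vertices and the uncovered vertex. Thus $|\mathcal A|=k-1-b$, $|B|=rb+1$ and $b<k/(10r)$.

\begin{claim}\label{noattack}
No vertex of $B$ is final. No vertex of $B$ attacks a pair in a chain obtained from the scheme by appending at most two $K$-classes.
\end{claim}
\begin{proof}
Suppose that $y\in B$ is a counterexample. If $y$ lies in a class $Y$, then appending $(Y,y)$ gives a scheme contradicting~(b). So $y$ is the uncovered vertex, and it attacks a pair $(W_i,w_i)$ of the chain. Apply Fact~\ref{exch}.

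In case~(i) we obtain a state in which $w_i$ is uncovered. Then $w_i$ is not final, so it attacks an earlier pair, whose class is still unaltered. We repeat the argument with this pair. Eventually case~(ii) occurs at some pair $(W_j,w_j)$, while $W_1,\dots,W_{j-1}$ are unaltered.

Up to this last exchange, $K$-classes have lost only low vertices, so their heights have not decreased. If $W_j$ is a $K$-class, the new state contradicts~(a). Otherwise, cut the scheme off after its $j$th pair, whose class now has greater height and still contains $w_j$. This contradicts (a) or~(b).
\end{proof}

Give each $W\in\mathcal A$ a \emph{marked} vertex. This is $w_i$ if $W=W_i$ is in the scheme, and is the vertex of $K\cap W$ otherwise. To \emph{attack $W$} means to attack $W$ paired with its marked vertex. By Claim~\ref{noattack}, each $y\in B$ has a neighbour in $C$ and attacks no member of $\mathcal A$. So $c(y,W)\ge2$ for all $W\in\mathcal A$.

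If $y\in B$ is high, it follows that $c(y,B)\le2b-1$. Hence $B$ has at most $2b$ high vertices, and at least $(r-2)b+1$ low ones. If $y\in B$ is low, then
\begin{equation}\label{surplus}
\sum_{W\in\mathcal A}(d(y,W)-1)\le(k-1)-1-|\mathcal A|=b-1.
\end{equation}

A \emph{leaf} is a $K$-class that is not in the scheme and has no high vertex. There are at least $k-3k/(10r)-k/10\ge k/2$ leaves. Fix a leaf $W$. Call $z\in W$ \emph{movable} if $z$ is final or attacks another member of $\mathcal A$. The vertex of $K\cap W$ is movable. We make two observations.
\begin{itemize}
\item If $z$ is not movable, it has a neighbour in $C$ and in each of the other $k-2-b$ members of $\mathcal A$. So $d(z,B)\le b$.
\item If $z$ is movable, we can append $(W,z)$ to the scheme, after first appending the $K$-class that $z$ attacks if necessary. So by Claim~\ref{noattack}, every vertex of $B$ has a neighbour in $W-z$.
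\end{itemize}
If $W$ had only one movable vertex, these observations would give $|B|\le(r-1)b$. So at most $r-2$ vertices of $W$ are not movable, and some low vertex $y\in B$ is adjacent to none of them. By the second observation, $y$ has two movable neighbours in $W$. Neither lies in $K$, since $y$ is low. Hence $W$ has at least three movable vertices.

Consequently, at most $(r-3)b$ vertices of $B$ have a neighbour in $W$ that is not movable. So at least $b+1$ low vertices of $B$ have two or more neighbours in $W$. Summing over all leaves and using~(\ref{surplus}), we obtain
$$(b+1)k/2\le(rb+1)(b-1)\le rb(b+1).$$
This contradicts $b<k/(10r)$.
\end{proof}

\subsection{The induction}
First let $r=2$. Among any $i\le k$ vertices of an admissible graph, one has degree at most $2k-1-i$. So the complement satisfies $d_i\ge i$ for all $i\le k$. By Chv\'atal's theorem~\cite{ch} it has a Hamilton path, and hence a perfect matching.

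Now let $r\ge3$. Put $\zeta:=1/(100r)$, $\beta:=\zeta/(16r)$ and $\gamma:=\beta^2$. Choose $\eps_r=\eps\ll\gamma,\eps_{r-1}$. Let $G$ be as in Theorem~\ref{t2}. If $G$ has no high vertex, we are done by the Hajnal--Szemer\'edi theorem. So we may assume that $k\ge1/\eps$.

\subsubsection*{Case 1: every $k$ vertices span at least $\gamma k^2$ non-edges.}
We cover the high vertices one at a time. Each has at least $(r-2)k$ non-neighbours, of which at most $r\eps k$ are high or already used. Among the rest, choose $r-3$ independent vertices greedily. At least $(1-r\eps)k$ candidates remain, so some two of them are non-adjacent and complete a class.

What is left has $rk'$ vertices, where $k'\ge(1-\eps)k$. Its maximum degree is less than $k$, and any $k'$ of its vertices span at least $\gamma k^2/2$ non-edges. Lemma~\ref{nonext} completes the tiling.

\subsubsection*{Case 2: some set $A$ of $k$ vertices spans fewer than $\gamma k^2$ non-edges.}
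We will reduce to Lemma~\ref{twins}. Let $K_0$ be the set of low vertices of $A$ with at most $\beta k$ non-neighbours in $A$. Then $(1-3\beta)k\le|K_0|\le k$, and each vertex of $K_0$ has at most $4\beta k$ neighbours outside $K_0$.

Call a vertex outside $K_0$ \emph{heavy} if it has at least $k/(4r)$ neighbours in $K_0$. There are at most $16r\beta k=\zeta k$ heavy vertices. Let $K_1$ consist of $K_0$ and the heavy low vertices with at most $\zeta k$ non-neighbours in $K_0$. Every vertex of $K_1$ has at most $2\zeta k$ neighbours outside $K_0$.

We form disjoint non-adjacent pairs $(u,y)$, each consisting of a \emph{host} $u\in K_1$ and a \emph{guest} $y$. At all times, $K$ denotes $K_1$ minus the guests.

First consider the heavy high vertices in decreasing order of height. If the current vertex has an unpaired non-neighbour in $K_1$, make it a guest of that vertex. Otherwise put it in a set $D$. Next, give each heavy low vertex outside $K_1$ a host in $K_0$. This is possible because it has more than $\zeta k$ non-neighbours there. At this point:
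\begin{equation}\label{inv}
\text{each non-neighbour in $K$ of a vertex $x\in D$ is a host whose guest is above $x$.}
\end{equation}

While $|K|+|D|>k$, we add a pair as follows. If two unpaired vertices of $K$ are non-adjacent, pair them. Otherwise take two unpaired vertices $u,u'\in K$, and let $m$ be the current number of pairs. By~(\ref{inv}), each of $u,u'$ is adjacent to all of $D$, as well as to the other $|K|-m-1$ unpaired vertices of $K$. So each has at most $m-1$ paired neighbours. Hence some pair $(u_0,y)$ receives at most one edge from $\{u,u'\}$. After interchanging $u$ and $u'$ if necessary, we may replace $(u_0,y)$ by $(u,y)$ and $(u',u_0)$. Either operation decreases $|K|$ by one and preserves~(\ref{inv}).

The number of pairs never exceeds the number of heavy vertices, so there are always enough unpaired vertices. At the end, $|K|+|D|\le k$ and $|K|\ge(1-2\zeta)k$. Each vertex of $K$ has at most $3\zeta k$ neighbours outside $K$.

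Obtain a ranked graph $G'$ from $G$ as follows.
\begin{itemize}
\item Delete all edges meeting $K$. Then make $K$ a clique and join it completely to $D$.
\item For each pair $(u,y)$, join $y$ to every vertex of $N_G(u)\setminus(K\cup D)$.
\item Join every two guests.
\item Move the high guests below all other high vertices, keeping them high.
\end{itemize}
We check that $G'$ is admissible. The vertices of $K$ have degree $|K|+|D|-1\le k-1$. A guest loses at least $k/(4r)-\zeta k$ neighbours and gains at most $4\zeta k$, so its degree falls by at least $k/(5r)$. As there are at most $\eps k$ high vertices, its charge does not increase. A vertex $x\in D$ gains one edge for each of its non-neighbours in $K$. By~(\ref{inv}), at least as many vertices cease to be above $x$. Any other vertex gains an edge to a guest only when it loses an edge to the corresponding host, and it gains no vertices above it.

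By Lemma~\ref{twins}, $G'$ has a perfect tiling. The classes that avoid $K$ are also classes of $G$. Remove the vertex of $K$ from each of the others. This leaves $|K|$ independent $(r-1)$-sets, each avoiding $D$ and containing at most one guest. To each set containing a guest, add its host. By the construction of $G'$, this gives a class of $G$.

Equally many $(r-1)$-sets and vertices of $K$ remain, and there are at least $(1-3\zeta)k$ of each. The remaining sets contain no heavy vertex and no vertex of $K_0$. So in $G$, each has at most $(r-1)(k/(4r)+\zeta k)<k/3$ neighbours in $K$. Each vertex of $K$ has a neighbour in at most $3\zeta k$ of the sets. By Hall's theorem, we can match the remaining vertices to sets in which they have no neighbour. This gives a perfect tiling of $G$. \qed

\section{The extremal examples}\label{secex}
The case $t=0$ of the following construction is from~\cite{bkt}.

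\begin{prop}\label{ex}
Let $r\ge2$, $n=rk$, $t\ge0$ and $1\le i\le k-1-t$ be integers. There is an $n$-vertex graph $G$ with no perfect $K_r$-packing, and an independent set $V_0$ of $i$ vertices in $G$, such that:
\begin{itemize}
\item each vertex of $V_0$ has degree $(r-2)(k-t)+i-1$;
\item every other vertex has degree at least $(r-1)k+t$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\overline G$ be the disjoint union of $r-2$ cliques of size $k-t$, a set of $i-1$ isolated vertices, and a clique $V_0$ of size $i$ joined completely to an independent set of size $2k-2i+1+(r-2)t$. The degrees in $G$ are as claimed. A copy of $K_r$ in $G$ that meets $V_0$ contains only one vertex of the last component of $\overline G$, so it must contain one of the $i-1$ isolated vertices. Hence no $K_r$-packing covers $V_0$.
\end{proof}

Taking $t=0$ shows that the degree bounds in Theorem~\ref{main2} are sharp, and that only the term $2r^2\ln n$ in Theorem~\ref{main1} could be improved.

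For Corollary~\ref{coredge}, fix $r$ and let $n$ be large. If $j\le k/3$, take $t=\lceil\sigma\rceil$ and $i=\lceil j\rceil+1+(r-2)t$. Then $\delta(G)\ge(r-2)k+j$, and $G$ has $j(2k-3j/2)+O(n\ln n)$ critical non-edges. If $k/3\le j\le k-1$, delete the edges of a copy of $K_{k+1}$ from $K_n$. This leaves no perfect $K_r$-packing and creates only $\binom{k+1}{2}$ non-edges.

\section{Possible extensions}
The logarithm in Theorem~\ref{main1} has a single source. Each step of the induction removes up to $r-1$ classes on which the remaining vertices may have charge less than $2$, and there are up to $r\ln k$ steps. Lemma~\ref{twins} has no such loss, but it needs almost all classes to be $K$-classes. The following question is a natural next step towards Conjecture~\ref{conj}. Treglown~\cite{tr} asked the corresponding question for digraphs.

\begin{ques}
Can the term $2r^2\ln n$ in Theorem~\ref{main1} be replaced by a constant depending only on $r$?
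\end{ques}

\begin{thebibliography}{11}
\bibitem{bkt} J. Balogh, A.V. Kostochka and A. Treglown, On perfect packings in dense graphs, \emph{Electron. J. Combin.}~{\bf 20}(1) (2013), P57.
\bibitem{cd} Y. Chang, L. DeBiasio, H.A. Kierstead, S. Wei and J. Yan, The Hajnal--Szemer\'edi theorem in digraphs revisited, arXiv:2608.12207.
\bibitem{ch} V. Chv\'atal, On Hamilton's ideals, \emph{J. Combin. Theory B}~{\bf 12} (1972), 163--168.
\bibitem{db} L. DeBiasio, A shortcut to the Hajnal--Szemer\'edi theorem, arXiv:2612.15724.
\bibitem{ghh} L. Gan, J. Han and J. Hu, An algorithmic version of the Hajnal--Szemer\'edi theorem, preprint, 2023.
\bibitem{hs} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 601--623.
\bibitem{kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures and Algorithms}~{\bf 8} (1996), 149--157.
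\bibitem{kk} H.A. Kierstead and A.V. Kostochka, A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring, \emph{Combin. Probab. Comput.}~{\bf 17} (2008), 265--270.
\bibitem{lz} M. Li and L.-P. Zhang, The triangle case of the Balogh--Kostochka--Treglown conjecture and a directed extension, arXiv:2612.07708.
\bibitem{np} R. Nenadov and Y. Pehova, On a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem, \emph{SIAM J. Discrete Math.}~{\bf 34} (2020), 1001--1010.
\bibitem{tr} A. Treglown, A degree sequence Hajnal--Szemer\'edi theorem, \emph{J. Combin. Theory B}~{\bf 118} (2016), 13--43.
\end{thebibliography}

\end{document}
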